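# A short proof of the Fujita exponent for nonlocal diffusion in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro and Kavian showed that $\partial_tu=Au+|u|^\alpha u$ in a half-space of $\mathbb R^N$ has Fujita exponent $1+\beta/(N+1)$ when the symbol of $-A$ behaves like $|\xi|^\beta$ near the origin. We give a short, self-contained proof. Subcritical and critical blow-up follow together from one differential inequality for the integral of $u$ against the weight $x_N(1-|x|^2/R(t)^2)_+$. The argument also removes the extra restrictions on $A$ that were required in the critical case, and it gives the sharp order of the lifespan.

## 1. Statement and background

### Setting

Let $N\ge1$, $\alpha>0$, $0<\beta\le2$ and $H=\{x=(x',x_N)\in\mathbb R^N:x_N>0\}$. We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Let $(G_t)_{t\ge0}$ be probability measures on $\mathbb R^N$, even in $x'$ and in $x_N$, such that
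$$\widehat G_t(\xi)=\int\cos(x\cdot\xi)\,G_t(dx)=e^{-t\psi(\xi)}$$
for a continuous function $\psi\geq0$. Put $S_tf=G_t*f$. This is a strongly continuous semigroup on $L^1$, contractive on $L^1$ and on $L^\infty$. Its generator $A$ has symbol $-\psi$.

As in [2], the Dirichlet condition on $\partial H$ is imposed by reflection. **Functions on $H$ are identified with their extensions that are odd in $x_N$, and inequalities between them are meant a.e. on $H$.** Set
$$\mathcal C=\{f\in L^1\cap L^\infty:\ f\text{ odd in }x_N,\ f\ge0\text{ on }H\},\qquad \langle f,g\rangle=\int_Hfg=\frac12\int_{\mathbb R^N}fg .$$
Since $G_t$ is even, $S_t$ preserves oddness and $\langle S_tf,g\rangle=\langle f,S_tg\rangle$. We use three hypotheses, in which $b,c>0$ are constants.

- **(P)** $S_t\mathcal C\subset\mathcal C$ for all $t\geq 0$. This is the linear comparison principle in $H$.
- **(U)** $\psi(\xi)\le b|\xi|^\beta$ for $|\xi|\le1$.
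- **(L)** $\psi(\xi)\ge c\min(1,|\xi|^\beta)$ for all $\xi$.

For $u_0\in\mathcal C$ we write the problem $\partial_tu=Au+|u|^\alpha u$, $u(0)=u_0$, as
$$u(t)=S_tu_0+\int_0^tS_{t-s}\big(|u|^\alpha u\big)(s)\,ds. \tag{1}$$
Under (P), it has a unique maximal solution $u\in C([0,T_*);L^1)$ that is bounded on compact time intervals. This solution stays in $\mathcal C$. If $T_*<\infty$, it *blows up*: $\|u(t)\|_\infty\to\infty$ as $t\uparrow T_*$. These standard facts are checked in Section 4. Finally, put
$$m_1(u_0)=\int_Hx_Nu_0\,dx,\qquad D(u_0)=m_1(u_0)+\|\widehat{u_0}\|_{L^1}\in[0,\infty],\qquad \theta=\frac{\alpha(N+1)}{\beta}.$$

**Theorem.** *Assume (P).*

**(a)** *If (U) holds and $0<\alpha\le\beta/(N+1)$, then the solution blows up in finite time for every $u_0\in\mathcal C\setminus\{0\}$.*

**(b)** *If (L) holds and $\alpha>\beta/(N+1)$, there are $\varepsilon_*,C>0$ such that, for every $u_0\in\mathcal C$ with $D(u_0)<\varepsilon_*$, the solution is global and*
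$$\|u(t)\|_\infty\le C\,D(u_0)\,(1+t)^{-(N+1)/\beta}\qquad(t\ge0).$$

**Corollary.** *Assume (P), (U), (L) and $\theta\le1$. Fix $u_0\in\mathcal C\setminus\{0\}$ with $D(u_0)<\infty$, and let $T_\varepsilon$ be the blow-up time for the datum $\varepsilon u_0$. Then, as $\varepsilon\downarrow0$,*
$$T_\varepsilon\asymp\varepsilon^{-\alpha/(1-\theta)}\quad\text{if }\theta<1,\qquad\qquad\log T_\varepsilon\asymp\varepsilon^{-\alpha}\quad\text{if }\theta=1 .$$

Here $\asymp$ means that the ratio of the two sides stays between positive constants.

### Previous work

In $\mathbb R^N$, the exponent $1+2/N$ for the Laplacian is due to Fujita [5], and the critical case was settled in [7, 11, 16]. The fractional Laplacian was treated by Sugitani [15], and convolution operators by García-Melián and Quirós [6] and Alfaro [1]. For the Laplacian in a half-space, see Kavian [10]. For the Laplacian, sharp lifespan estimates in $\mathbb R^N$ are due to Lee and Ni [12], and Ikeda and Sobajima [8] obtain upper bounds by a test function method that also applies in cones.

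For general $A$ in a half-space, the best result we know of is that of Alfaro and Kavian [2], and we know of no other proof of it. We use the numbering of the arXiv version. Under hypotheses that imply (P), (U) and (L), and for $m_1(u_0)<\infty$, they prove:

- part (a) for $\alpha<\beta/(N+1)$ (Theorem 2.6);
- part (a) for $\alpha=\beta/(N+1)$, provided $A$ is $\Delta$, $-(-\Delta)^{\beta/2}$, or $f\mapsto J*f-f$ with $J$ bounded and nonincreasing in $|x_N|$ (Theorem 2.7);
- part (b) (Theorem 2.8).

Short blow-up arguments exist in neighbouring settings. Biler [3] gives one for nonlocal diffusion in $\mathbb R^N$, and there are criteria for abstract semigroups [4, 13, 14]. To yield a Fujita exponent, these need a separate lower bound on the linear flow, and the critical case needs a second argument. The critical result of [14], for example, assumes conservativity and heat kernel bounds. Here mass is lost at the boundary, and $G_t$ need not have a density.

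### What is new

The contribution is the proof of (a) in Section 2. The proof in [2] passes through five stages:

1. a low-frequency expansion of $\widehat{u_0}$ (Lemma 3.1);
2. large-time asymptotics of the linear solution at a moving point (Lemma 3.3);
3. a nonlinear upper bound at that point (Lemma 5.1), which settles the subcritical case;
4. a uniform bound and an evolution identity for the first moment (Lemmas 6.1 and 3.5);
5. a space-time cutoff argument with two successive limits (Lemma 3.4 and Proposition 6.2).

We replace these by one elementary lemma and one differential inequality. There is no asymptotic analysis, no kernel estimate, and no separate critical case.

The result is also stronger. Critical blow-up holds for every operator admitted in the subcritical theorem of [2], for instance $\Delta-(-\Delta)^{\beta/2}$. Blow-up requires neither a lower bound on $\psi$ nor a finite first moment. The Corollary follows from the same estimates.

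Several ingredients are borrowed. Applying Jensen's inequality to a weighted mean of $u$ goes back to Kaplan [9]. Pairing (1) with a weight that spreads in time is Sugitani's idea [15]; his weight is the stable kernel, and he relies on its self-similarity. Estimate (3) below is a semigroup analogue of the second estimate of [2, Lemma 3.4], and is proved from scratch. The new step is the Lemma, which supplies an explicit compactly supported substitute for Sugitani's kernel. For (b) we use Weissler's classical iteration [16] and a shortened form of the decay estimate in [2], and claim no new idea.

## 2. Blow-up

Assume (P) and (U). For $R>0$ define
$$w_R(x)=x_N\Big(1-\frac{|x|^2}{R^2}\Big)_+\in\mathcal C .$$
On $H$ this weight is nondecreasing in $R$. By scaling, $\int_Hw_R=\kappa R^{N+1}$ with $\kappa=\kappa(N)>0$.

**Lemma.** *There is $K=K(N,b)>0$ such that, whenever $1\le r\le R$ and $0\le2K\tau\le R^\beta-r^\beta$,*
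$$S_\tau w_R\ge\tfrac12w_r .$$

*Proof.* Given $\xi\in\mathbb R^N$, let $n=\lfloor|\xi|\rfloor+1$, so that $|\xi/(nR)|\le1/R\le1$. The inequality $|\sin ny|\le n|\sin y|$ gives $1-\cos ny\le n^2(1-\cos y)$. Integrating against $G_\tau$, and then using $1-e^{-z}\le z$ and (U), we get
$$0\le1-\widehat G_\tau\Big(\frac\xi R\Big)\le n^2\Big(1-\widehat G_\tau\Big(\frac{\xi}{nR}\Big)\Big)\le b\,\tau R^{-\beta}(1+|\xi|)^2. \tag{2}$$

Fix a radial function $\chi\in C_c^\infty(\mathbb R^N)$ with $\chi\ge0$ and $\chi=1$ on the unit ball. Put
$$\phi(x)=x_N(1-|x|^2)\chi(x),\qquad\phi_R(x)=R\,\phi(x/R).$$
Then $\phi_R$ is smooth and odd in $x_N$, and $\phi_R\le w_R$ on $H$, with equality for $|x|\le R$. By Fourier inversion,
$$(\phi_R-S_\tau\phi_R)(x)=\frac{R}{(2\pi)^N}\int e^{ix\cdot\xi/R}\Big(1-\widehat G_\tau\Big(\frac\xi R\Big)\Big)\widehat\phi(\xi)\,d\xi .$$
This function is odd in $x_N$, so it vanishes at $x_N=0$. By (2), its $x_N$-derivative is at most $K\tau R^{-\beta}$ in absolute value, where
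$$K=\frac b{(2\pi)^{N}}\int|\xi_N|\,(1+|\xi|)^2\,|\widehat\phi(\xi)|\,d\xi<\infty .$$
Hence
$$S_\tau\phi_R\ge\phi_R-K\tau R^{-\beta}x_N\quad\text{on }H. \tag{3}$$

Now let $x\in H$. If $|x|\ge r$, then $w_r=0\le S_\tau w_R$ by (P). If $|x|<r$, then, because $\beta\le2$,
$$2K\tau R^{-\beta}\le1-(r/R)^\beta\le1-(r/R)^2\le1-|x|^2/R^2 .$$
At such points, (P) and (3) therefore give
$$S_\tau w_R\ge S_\tau\phi_R\ge w_R-K\tau R^{-\beta}x_N\ge\tfrac12w_R\ge\tfrac12w_r.\qquad\blacksquare$$

**Proof of (a).** Choose $R_0\ge1$ with $\langle u_0,w_{R_0}\rangle>0$. For $0\le t<T_*$ put
$$R(t)=(R_0^\beta+2Kt)^{1/\beta},\qquad F(t)=\langle u(t),w_{R(t)}\rangle .$$
The function $F$ is continuous. By the Lemma, $S_{t-s}w_{R(t)}\ge\frac12w_{R(s)}$ for $0\le s\le t$. Pair (1) with $w_{R(t)}$, and use in turn the symmetry of $S_t$, this inequality, and Jensen's inequality:
$$\begin{aligned}
F(t)&=\langle u_0,S_tw_{R(t)}\rangle+\int_0^t\langle u(s)^{1+\alpha},S_{t-s}w_{R(t)}\rangle\,ds\\
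&\ge\frac{F(0)}2+\frac12\int_0^t\langle u(s)^{1+\alpha},w_{R(s)}\rangle\,ds\\
&\ge\frac{F(0)}2+\frac12\int_0^t\frac{F(s)^{1+\alpha}}{\big(\kappa R(s)^{N+1}\big)^{\alpha}}\,ds\;=:\;Y(t).
\end{aligned}$$
The function $Y$ is positive and $C^1$. Since $F\ge Y$,
$$-\frac1\alpha\big(Y^{-\alpha}\big)'=\frac{Y'}{Y^{1+\alpha}}\ge\frac1{2\kappa^\alpha(R_0^\beta+2Kt)^{\theta}} .$$
Integrating over $[0,T_*)$ yields
$$\int_0^{T_*}\frac{dt}{(R_0^\beta+2Kt)^{\theta}}\le\frac2\alpha\left(\frac{2\kappa}{\langle u_0,w_{R_0}\rangle}\right)^{\alpha}. \tag{4}$$
If $\alpha\le\beta/(N+1)$, then $\theta\le1$ and the integral over $[0,\infty)$ diverges. So $T_*<\infty$. $\blacksquare$

## 3. Global existence and lifespan

Assume (P) and (L). Let $u_0\in\mathcal C$ with $D(u_0)<\infty$, and put $v(t)=S_tu_0$.

**Linear decay.** By oddness,
$$|\widehat{u_0}(\xi)|=2\Big|\int_He^{-ix'\cdot\xi'}\sin(x_N\xi_N)\,u_0(x)\,dx\Big|\le2m_1(u_0)|\xi| .$$
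Fourier inversion and (L), with the integral split at $|\xi|=1$, give
$$(2\pi)^N\|v(t)\|_\infty\le2m_1(u_0)\int_{|\xi|\le1}|\xi|\,e^{-ct|\xi|^\beta}d\xi+e^{-ct}\|\widehat{u_0}\|_{L^1}.$$
The integral on the right is bounded in $t$, and it is $O(t^{-(N+1)/\beta})$ by scaling. Thus, with $C_0=C_0(N,\beta,c)$,
$$\|v(t)\|_\infty\le C_0D(u_0)(1+t)^{-(N+1)/\beta}. \tag{5}$$

**Iteration.** We claim that, for any $T\in(0,\infty]$,
$$2^{1+\alpha}\int_0^T\|v(s)\|_\infty^\alpha\,ds\le1\quad\Longrightarrow\quad T_*\ge T\ \text{ and }\ 0\le u\le2v\ \text{ on }[0,T). \tag{6}$$
Let $\Gamma u$ denote the right side of (1). By (P), the map $\Gamma$ preserves order. Since $S_{t-s}v(s)=v(t)$, for $t<T$ we have
$$\Gamma(2v)(t)\le v(t)+2^{1+\alpha}\int_0^t\|v(s)\|_\infty^\alpha\,S_{t-s}v(s)\,ds\le2v(t).$$
So the iterates $\Gamma^n0$ increase and stay below $2v$. By dominated convergence, their limit is a bounded solution of (1) on $[0,T)$, and (1) shows that it is continuous in $L^1$. By uniqueness it equals $u$. This proves (6).

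**Proof of (b).** Here $\theta>1$, so (5) gives
$$\int_0^\infty\|v(s)\|_\infty^\alpha\,ds\le\frac{(C_0D(u_0))^\alpha}{\theta-1}.$$
Take $\varepsilon_*=C_0^{-1}\big(2^{-1-\alpha}(\theta-1)\big)^{1/\alpha}$. If $D(u_0)<\varepsilon_*$, then (6) applies with $T=\infty$, and (5) gives the decay estimate with $C=2C_0$. $\blacksquare$

**Proof of the Corollary.** Let $I_\varepsilon=\int_0^{T_\varepsilon}(1+t)^{-\theta}dt$. Applying (4) to $\varepsilon u_0$, with $R_0$ independent of $\varepsilon$, gives $I_\varepsilon\le C_1\varepsilon^{-\alpha}$.

The solution is unbounded on $[0,T_\varepsilon)$, so the hypothesis of (6) fails for $T=T_\varepsilon$. By (5), this forces
$$2^{1+\alpha}\big(C_0\,\varepsilon D(u_0)\big)^\alpha I_\varepsilon>1.$$
Hence $I_\varepsilon\asymp\varepsilon^{-\alpha}$, and evaluating the integral gives both statements. $\blacksquare$

## 4. Standard facts, and recovery of the theorems of Alfaro and Kavian

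This section contains the routine checks showing that the Theorem includes Theorems 2.6, 2.7 and 2.8 of [2].

**Local theory.** Assume (P). Let $u_0\in\mathcal C$, choose $M>0$ with $\|u_0\|_\infty\le M$, and set $\delta=[2(1+\alpha)(2M)^\alpha]^{-1}$. Consider the closed subset of $C([0,\delta];L^1)$ on which $z(t)\in\mathcal C$ and $\|z(t)\|_\infty\le2M$ for all $t$. The map $\Gamma$ preserves this set, by (P) and because $M+\delta(2M)^{1+\alpha}\le2M$. Its Lipschitz constant there is at most $\delta(1+\alpha)(2M)^\alpha=\frac12$, so it has a fixed point.

Bounded solutions of (1) are unique by Gronwall's inequality in $L^1$. Since $\delta$ depends only on $M$ and $\alpha$, continuation gives the maximal solution and the blow-up alternative.

**The notion of solution.** In [2, §4.2], the solution is the maximal weak solution on $\mathbb R^N$ with the oddly extended datum. It is continuous in $L^1\cap L^{1+\alpha}$, is bounded on compact time intervals, and obeys the same blow-up alternative. Testing the weak formulation with $\eta(t)g(x)$, where $\eta$ and $\widehat g$ are smooth and compactly supported, gives
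$$\partial_t\widehat u=-\psi\,\widehat u+\widehat{|u|^\alpha u}.$$
The right side is continuous in $(t,\xi)$. Solving this linear equation for each $\xi$ gives (1). So their solution is the one considered here.

**The hypotheses.** In [2], $\psi=1-J_0$ is continuous, $\psi(\xi)\sim a|\xi|^\beta$ as $\xi\to0$ with $a>0$, and $\inf_{|\xi|\ge r}\psi>0$ for every $r>0$. These conditions imply (U) and (L). Theorems 2.6 and 2.8 of [2] assume the comparison principle, which contains (P).

Theorem 2.7 of [2] does not assume (P), so we verify it for the three classes of operators there. Let $k\in L^1$ be even in $x_N$ and nonincreasing in $|x_N|$. For $f\in\mathcal C$ and $x\in H$,
$$(k*f)(x)=\int_H\big[k(x'-y',x_N-y_N)-k(x'-y',x_N+y_N)\big]f(y)\,dy\ge0,$$
because $|x_N-y_N|\le x_N+y_N$. Thus convolution with $k$ preserves $\mathcal C$.

- For $A=\Delta$, take $k$ to be the Gaussian kernel.
- For $A=-(-\Delta)^{\beta/2}$, Bochner's subordination formula [17, Ch. IX.11] states that $S_t=\int_0^\infty e^{s\Delta}\,\nu_t(ds)$ for a probability measure $\nu_t$. So (P) follows from the previous case.
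- For $Af=J*f-f$, take $k=J$ and use $S_tf=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}J^{*n}*f$.

Therefore Theorems 2.6 and 2.7 of [2] follow from (a), and Theorem 2.8 follows from (b). Property (P) also passes to sums of these operators, since their semigroups compose. This covers the example $\Delta-(-\Delta)^{\beta/2}$ mentioned in Section 1.
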